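# Existence, uniqueness and multiplicity of equilibria for firms competing on input markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Achdou, Carlier, Petit and Tonon proved that their mean field model of firms has a stationary equilibrium. They require smooth concave data and assume an a priori bound on prices that involves the unknown distribution of firms. We prove existence without that bound, without concavity or smoothness of the technology, and without monotonicity of supply. We then prove uniqueness for Cobb–Douglas production with any constant relative risk aversion, and for arbitrary utility when capital does not depreciate. For every positive depreciation rate, we construct Cobb–Douglas economies with infinitely many equilibria.

## 1. Model and results

### The model

Fix a discount rate $\rho>0$, an exit rate $\nu>0$ and a depreciation rate $\delta\ge0$. Input prices are $w\in\mathbb R^d_+$. We write $w\gg0$ if all coordinates are positive, and $|\cdot|$ for the $\ell^1$ norm. For a production function $F:\mathbb R_+^{1+d}\to\mathbb R_+$, put
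$$g(k,w)=\sup_{\ell\ge0}\{F(k,\ell)-w\cdot\ell\},\qquad f(k,w)=g(k,w)-\delta k,$$
and let $M(k,w)$ be the set of maximizers.

A *plan* from $x$ is a triple $\pi=(k,\ell,c)$ of nonnegative functions of time, with $k$ locally absolutely continuous and $\ell,c$ locally integrable, such that
$$\dot k=F(k,\ell)-w\cdot\ell-\delta k-c,\qquad k(0)=x.$$
Its payoff and lifetime input demand are
$$J(\pi)=\liminf_{T\to\infty}\int_0^Te^{-\rho t}U(c)\,dt,\qquad z(\pi)=\int_0^\infty e^{-\nu t}\ell\,dt.$$
Let $u(x,w)=\sup J$. A plan is *optimal* if $J(\pi)=u(x,w)\in\mathbb R$. Let $D(x,w)\subset\mathbb R^d_+$ be the set of finite demands of optimal plans.

Firms with capital $x$ enter at rate $\eta(x,u(x,w))$, and a fraction $e^{-\nu t}$ survives to age $t$. The set of stationary aggregate demands is therefore
$$\mathcal L(w)=\Big\{\int_0^\infty z(x)\,\eta(x,u(x,w))\,dx\ :\ z(x)\in D(x,w)\text{ for almost every entrant }x\Big\}.$$
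Given a supply function $S:\mathbb R^d_+\to\mathbb R^d_+$, an *equilibrium* is a price $w$ with $S(w)\in\mathcal L(w)$.

### What was known

The assumptions of Achdou, Carlier, Petit and Tonon [1] are as follows.

- **(A1)** $U\in C^2(0,\infty)$, $U'>0$, $U''<0$, $U'(0+)=\infty$ and $U'(\infty)=0$.
- **(A2)** $F$ is concave and nondecreasing. For $w\gg0$, $M(k,w)=\{\ell^*(k,w)\}$, $f$ is continuous, and $f,\ell^*$ are $C^1$ for $k>0$. Moreover $f(\cdot,w)$ is strictly concave and locally $C^{1,1}$, with $f_k(0+,w)=\infty$ and $f_k(\infty,w)=-\delta$.
- **(A3)** $\eta$ is continuous and $\hat\eta(x)/\hat c\le\eta(x,v)\le\hat c\,\hat\eta(x)$, where $\hat c\ge1$ and $\hat\eta$ is a continuous probability density with compact support in $(0,\infty)$.
- **(A4)** $S=\nabla\Phi$, where $\Phi$ is $C^1$, strictly convex and coercive.

Call (A1)–(A4) the *classical setting*. There, each $w\gg0$ determines a capital distribution $m_w$, and $\mathcal L(w)$ is the single point $L(w)=\int\ell^*\,dm_w$ (see Section 2). Our notion of equilibrium then agrees with that of [1]. The last assumption is:

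- **(A5)** There is $\epsilon>0$ such that, for all $\lambda\in[0,1]$ and $\mu=(1-\lambda)\hat\eta+\lambda m_w$,
$$\Phi(w)+\int g(k,w)\,d\mu\le\Phi(\mathbf 1)+\int g(k,\mathbf 1)\,d\mu\quad\Longrightarrow\quad w\in(\epsilon,1/\epsilon)^d.$$

The main theorem of [1] states that (A1)–(A5) imply the existence of an equilibrium $w\gg0$. Assumption (A5) is verified there for two families of technologies, and uniqueness of equilibrium is not addressed. I know of no stronger result for this model.

The related Aiyagari model concerns households with income risk. There, uniqueness is known under conditions that include relative risk aversion at most one [2, 3], and Walsh [4] recently proved that multiplicity can occur. Those results do not apply to the present model.

### What is new

For existence we assume only the following, all of which hold in the classical setting.

- **(H1)** $U:(0,\infty)\to\mathbb R$ is concave and strictly increasing, and $U(c)=o(c)$ at infinity. We set $U(0)=U(0+)$ and $U(\infty)=\sup U$.
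- **(H2)** $F$ is continuous, nondecreasing, and $o(k+|\ell|)$ at infinity. For each $w\gg0$ there are arbitrarily small $k>0$ with $f(k,w)>\rho k$.
- **(H3)** $\eta$ is measurable in $x$, continuous in $v$, and obeys the bounds in (A3) for some probability density $\hat\eta$ with finite mean.
- **(H4)** $S$ is continuous, and for some $p\gg0$, $(w-p)\cdot S(w)\to\infty$ as $|w|\to\infty$.

Consider two further conditions on the data.

- **(T)** Either $\nu\le\rho$, or $\int_0^\infty e^{-\rho t}U(e^{\nu t})\,dt<\infty$.
- **(N)** If $k>0$ and $w$ has a zero coordinate, then every $\ell\in M(k,w)$ has $\ell_i>0$ for some $i$ with $S_i(w)=0$.

**Theorem 1 (existence).** *Assume (H1)–(H4).*

*(a) If (T) holds, there is an equilibrium.*

*(b) If (N) holds, there is an equilibrium, and every equilibrium satisfies $w\gg0$.*

*(c) In the classical setting, the case $\lambda=1$ of (A5) already gives an equilibrium $w\gg0$.*

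*(d) Let $U(c)=c^\mu$ with $0<\mu<1$, so that (T) means $\mu\nu<\rho$. If $\mu\nu>\rho$, there are $F,\eta,S$ satisfying (H2)–(H4) with no equilibrium.*

Condition (T) places no restriction on technology or supply. It always holds when $U$ is logarithmic or bounded above. It also holds whenever the discount rate includes the exit rate.

Condition (N) holds whenever $M(k,w)$ is empty for $k>0$ at boundary prices. This covers both families in [1], and every $F$ that is strictly increasing in each input for $k>0$. Some such condition is needed to get positive prices: for $F=\sqrt k$ and $S(w)=w$, the only equilibrium is $w=0$.

Part (b) is new even in the classical setting. Take $d=1$, $F=\sqrt{k\ell/(k+\ell)}$ and $\Phi=Kw^2$ with $K>\int\sqrt k\,\hat\eta$. Then (N) holds. Since $0\le g\le\sqrt k$, (A5) fails at $\lambda=0$.

**Theorem 2 (uniqueness).** *In the classical setting, let $\eta(x,v)$ be nondecreasing in $v$. Let $F(k,\ell)=G(k,h(\ell))$, where $h\ge0$ is continuous, concave, homogeneous of degree one and not identically zero. Assume one of the following.*

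*(i) $\delta=0$, and $G(k,q)$ is $C^2$ on $(0,\infty)^2$ with $G_{qq}<0$, $G_q(k,0+)=\infty$ and $0\le qG_{kq}\le G_k$.*

*(ii) $G=k^\alpha q^\beta$ with $\alpha,\beta>0$ and $\alpha+\beta<1$, and $U'(c)=c^{-\gamma}$ for some $\gamma>0$.*

*Then $(w-w')\cdot(L(w)-L(w'))\le0$ for all $w,w'\gg0$, and there is at most one equilibrium with positive prices. Under (N) there is exactly one equilibrium.*

In particular, for such $\eta$, the Cobb–Douglas example of [1] with logarithmic or power utility has exactly one equilibrium, for any number of inputs and all $\rho,\nu,\delta$. Case (i) allows every utility in (A1). It includes Cobb–Douglas production, and also $G=(k^r+q^r)^{\mu/r}$ for $0<\mu<1$ and $0\ne r\in[\mu-1,\mu]$.

**Theorem 3 (multiplicity).** *Let $d=1$ and $F=k^\alpha\ell^\beta$ with $\alpha,\beta>0$ and $\alpha+\beta<1$. Let $\rho,\nu,\delta>0$ be arbitrary, and let $\eta=\hat\eta$ be as in (A3). There is a utility satisfying (A1), a sum of two power utilities, for which $L(w')<L(w'')$ at some prices $w'<w''$. Every supply in (A4) with $S(w')>L(w')$ and $S(w'')<L(w'')$ gives at least three equilibria. Some supply in (A4) gives infinitely many.*

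Thus, for one-input Cobb–Douglas economies with exogenous entry, uniqueness holds for all utilities and supplies **if and only if $\delta=0$**.

## 2. Facts about the classical setting

We may take $F$ continuous in (A2). Indeed, its upper semicontinuous envelope is continuous [5, Theorem 10.2], has the same $f$, and has the same $\ell^*=-\nabla_wf$ for $k>0$. Then (H2) follows from $F(k,\ell)\le g(k,\epsilon\mathbf 1)+\epsilon|\ell|$ and the limits of $f_k$. Condition (H4) follows from $(w-p)\cdot S(w)\ge\Phi(w)-\Phi(p)$.

Fix $w\gg0$ and omit it from the notation. Define $\kappa$ by $f'(\kappa)=\rho$. We use these facts from [1, Theorem 2.1 and Lemma 4.1]:

- The value $u$ is $C^1$, strictly concave, and $C^2$ away from $\kappa$.
- The feedback $c(k)=(U')^{-1}(u'(k))$ is optimal, continuous and increasing.
- The drift $b=f-c$ has the sign of $\kappa-k$ and is $O(|k-\kappa|)$ near $\kappa$.

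So the flow $X(t,x)$ of $b$ tends monotonically to $\kappa$, without reaching it if $x\ne\kappa$. Differentiating the Hamilton–Jacobi equation gives the Euler equation, in feedback form and along paths:
$$\frac d{dk}\log U'(c(k))=\frac{\rho-f'(k)}{f(k)-c(k)}\quad(k\ne\kappa),\qquad\frac d{dt}\log U'(c)=\rho-f'(k).\tag{1}$$

The optimal plan is unique, by strict concavity of $U$ and $f$. Hence $\mathcal L(w)$ is the single point
$$L(w)=\int\eta(x,u(x))\int_0^\infty e^{-\nu t}\ell^*(X(t,x))\,dt\,dx.\tag{2}$$
Replacing $\ell^*$ in (2) by a test function defines a measure $m$ of mass $\nu^{-1}\int\eta$. Integration by parts in $t$ gives $(bm)'=\eta-\nu m$. By [1, Proposition 2.2], these two properties characterize $m_w$. Thus $L(w)=\int\ell^*\,dm_w$.

## 3. Existence

Assume (H1)–(H4). The firms' budget constraint will supply the upper bound on prices. We then study demand as prices approach the boundary of the orthant.

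### Tools

Besides the theorems of Helly and Kakutani, we use three standard results on finite measure spaces.

- The set of integrals of the integrable selections of an $\mathbb R^d$-valued correspondence is convex if the measure is atomless [6].
- An $L^1$-bounded sequence has a subsequence whose Cesàro means converge almost everywhere to an integrable function (Komlós [7]).
- Suppose integrable $\mathbb R^m$-valued functions $\phi_n$ have uniformly integrable negative parts and $\int\phi_n$ converges. Then some integrable $\phi$ is almost everywhere a cluster point of $(\phi_n)$ and satisfies $\int\phi\le\lim\int\phi_n$ (Balder [8]).

Applying the last result to $(\zeta_n,-w_n\cdot\zeta_n)$ gives the following.

**(F)** *Let $\zeta_n\ge0$, $\int\zeta_n\to L$ and $w_n\to w$ in $\mathbb R^d_+$, with $w_n\cdot\zeta_n$ uniformly integrable. Then some integrable $\zeta$ is almost everywhere a cluster point of $(\zeta_n)$, and $e=L-\int\zeta$ satisfies $e\ge0$ and $w\cdot e=0$.*

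To check uniform integrability we use bounds $0\le\phi_n\le\beta_\epsilon+\epsilon\psi_n$, valid for all small $\epsilon$, with $\beta_\epsilon$ integrable and $\psi_n$ bounded in $L^1$.

### A single firm

An optimal plan has $\ell(t)\in M(k(t),w)$ almost everywhere. Otherwise some fixed rational input vector earns more on a set of positive measure, and the difference can be consumed. Also, free inputs do no harm, so
$$D(x,w)+e\subset D(x,w),\quad\mathcal L(w)+e\subset\mathcal L(w)\qquad\text{if }e\ge0,\ w\cdot e=0.\tag{3}$$

Monotonicity of $F$ lets a firm store capital. Let $(k,\ell,c)$ be a plan at prices $w$, and let $s\ge0$ be locally absolutely continuous. The pair $(k+s,\ell)$ at prices $w'$ leaves consumption
$$\tilde c\ge c-\dot s-\delta s-(w'-w)\cdot\ell.\tag{4}$$
In particular $u$ is nondecreasing in $x$. Put $\bar f(x,w)=\sup_{0<a\le x}f(a,w)$, which lies in $(0,\infty]$ by (H2). Holding capital at $a$ with constant inputs shows that
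$$\liminf u(x,w_n)\ge U(\bar f(x,w))/\rho>-\infty\qquad\text{if }x>0,\ w_n\to w.\tag{5}$$

**Lemma 4.** *If $\lambda>0$ and $\min_iw_i\ge\omega>0$, every plan satisfies*
$$\int_0^\infty e^{-\lambda t}(k+|\ell|+c)\,dt\le C_{\lambda,\omega}(1+x).\tag{6}$$
*In particular $u(x,w)<\infty$ for $w\gg0$. For any $w\ge0$ and $0<\epsilon\le\nu/2$, every plan with finite demand $z$ satisfies*
$$\int_0^\infty e^{-\nu t}\big(\tfrac\nu2k+c\big)\,dt+w\cdot z\le x+C_\epsilon/\nu+\epsilon|z|,\tag{7}$$
*where $C_\epsilon$ does not depend on $w$.*

*Proof.* By (H2), $F\le C_\epsilon+\epsilon(k+|\ell|)$. Integrate the derivative of $e^{-\lambda t}k$ and use $k(T)\ge0$. For $\epsilon\le\lambda/2$ this gives
$$\int_0^Te^{-\lambda t}\big(\tfrac\lambda2k+c+w\cdot\ell-\epsilon|\ell|\big)\,dt\le x+C_\epsilon/\lambda.$$
Take $\epsilon=\min(\lambda,\omega)/2$ for (6), and $\lambda=\nu$ for (7). ∎

**Lemma 5.** *If $x_n\to x>x'>0$ and $w_n\to w$ in $\mathbb R^d_+$, then $\liminf u(x_n,w_n)\ge u(x',w)$.*

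*Proof.* Fix a plan $\pi=(k,\ell,c)$ from $x'$ at prices $w$, and fix $T\ge0$. Solve
$$\dot s_n+\delta s_n=(w-w_n)\cdot\ell,\qquad s_n(0)=x_n-x'.$$
Then $s_n\to(x-x')e^{-\delta t}$ uniformly on $[0,T]$. So for large $n$ we have $s_n\ge\epsilon_T:=\frac12(x-x')e^{-\delta T}$ there. By (4) and (5),
$$\liminf u(x_n,w_n)\ge\int_0^Te^{-\rho t}U(c)\,dt+\frac{e^{-\rho T}}\rho U\big(\bar f(k(T)+\epsilon_T,w)\big).\tag{8}$$
We must show that the left side is at least $J(\pi)$. If $\limsup_{t\to\infty}k(t)>0$ or $\bar f(0+,w)>0$, let $T\to\infty$ along times at which the argument of the last $U$ stays away from zero.

Otherwise $k(t)\to0$ and $\bar f(0+,w)=0$, which also forces $f(0,w)=0$. Choose $x''\in(0,x']$ with $\bar f(x'',w)<\infty$, and put
$$\psi=\sup_{0\le a\le x''}\{f(a,w)-\rho a\}.$$
By (H2), $\psi>0$. Take a convergent maximizing sequence $a_j\to a$. Then $a>0$, because $\bar f(0+,w)=0$.

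Let $T$ be the last time at which $k=a$. After $T$ we have $c\le\psi+\rho k-\dot k$, so
$$\rho\int_T^\infty e^{-\rho(t-T)}c\,dt\le\psi+\rho a=\lim f(a_j,w)\le\bar f(a+\epsilon_T,w).$$
By Jensen's inequality, the right side of (8) is at least $J(\pi)$. ∎

**Lemma 6.** *Let $x_n\to x>0$ and $0\ll w_n\to w$. Let $\pi_n=(k_n,\ell_n,c_n)$ be plans from $x_n$ at prices $w_n$, with $\ell_n\in M(k_n,w_n)$ almost everywhere and $z(\pi_n)\to z\in\mathbb R^d_+$.*

*(a) Along a subsequence, $k_n$ converges pointwise to some $k$. There is a measurable $\ell$ with $\ell\in M(k,w)$ almost everywhere and $\int_0^\infty e^{-\nu t}\ell\,dt=z$.*

*(b) Suppose that $w\gg0$ or (T) holds, and that $\liminf J(\pi_n)\ge u(x,w)$. Then $J(\pi_n)\to u(x,w)\in\mathbb R$ and $z\in D(x,w)$.*

*Proof.* (a) Work with the measure $e^{-\nu t}dt$. By (7), $k_n,\ell_n,c_n$ are bounded in $L^1$. Hence $F(k_n,\ell_n)$ is uniformly integrable, by (H2). So are its two nonnegative summands $w_n\cdot\ell_n$ and $y_n=g(k_n,w_n)$.

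Thus $\dot k_n$ is bounded in $L^1$, and Helly's theorem gives $k$. Apply (F) to $\ell_n$. By continuity of $F$, cluster points of $\ell_n(t)$ lie in $M(k(t),w)$. Adding the constant $\nu e$ to the function given by (F) preserves this property and yields $\ell$.

(b) At the outset, pass to a subsequence along which $J(\pi_n)$ is finite and tends to its upper limit. Put $y=g(k,w)=F(k,\ell)-w\cdot\ell$.

For almost every $t$, $y_n(t)\to y(t)$ along every subsequence on which $\ell_n(t)$ is bounded. The set $\{|\ell_n|>R\}$ has measure at most $C/R$. So $y_n\to y$ in measure, and therefore in $L^1$.

By Komlós's theorem we may assume that the Cesàro means $\bar c_n$ of $c_n$ converge almost everywhere to some $c$. We claim that $U(\bar c_n)^+$ is uniformly integrable for $e^{-\rho t}dt$.

If $w\gg0$ or $\nu\le\rho$, then $\bar c_n$ is bounded in $L^1(e^{-\rho t}dt)$ by Lemma 4, and $U(c)=o(c)$ gives the claim. In the remaining case this argument works on bounded intervals. For the tails, normalize $U(1)=0$. Jensen's inequality gives
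$$\int_j^{j+1}U(\bar c_n)^+\,dt\le U(1+Ce^{\nu j}),$$
and $\sum_je^{-\rho j}U(1+Ce^{\nu j})<\infty$ by (T). This proves the claim. Concavity and Fatou's lemma now give
$$\limsup J(\pi_n)\le\int_0^\infty e^{-\rho t}U(c)\,dt<\infty.\tag{9}$$

Some consumption may be lost in the limit, and we store it. The function
$$\sigma(t)=\lim_n\int_0^t(c_n-c)=x-k(t)+\int_0^t(y-\delta k-c)$$
vanishes at $0$ and is nondecreasing, by Fatou's lemma. Hence
$$s(t)=\sigma(t)-\delta\int_0^te^{-\delta(t-\tau)}\sigma(\tau)\,d\tau$$
is nonnegative. It satisfies $s=\sigma-\delta\int_0^ts$, so $\tilde k=k+s$ satisfies $\tilde k(t)=x+\int_0^t(y-\delta\tilde k-c)$.

Therefore $\tilde\pi=(\tilde k,\ell,\tilde c)$ is a plan from $x$, where $\tilde c=c+F(\tilde k,\ell)-F(k,\ell)\ge c$. Its demand is $z$, and
$$u(x,w)\ge J(\tilde\pi)\ge\int_0^\infty e^{-\rho t}U(c)\,dt\ge\limsup J(\pi_n)\ge\liminf J(\pi_n)\ge u(x,w).$$
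All terms are equal, and they are finite by (5) and (9). ∎

### Aggregate demand

**Lemma 7.** *(a) On $\{w\gg0\}$, $\mathcal L$ is locally bounded and has nonempty convex values. For each $\epsilon>0$ there is $C'_\epsilon$, independent of $w$, such that*
$$w\cdot L\le C'_\epsilon+\epsilon|L|\qquad\text{for all }L\in\mathcal L(w).\tag{10}$$

*Now let $0\ll w_n\to w$ and $L_n\in\mathcal L(w_n)$, with $L_n\to L\in\mathbb R^d_+$.*

*(b) If $w\gg0$ or (T) holds, then $L\in\mathcal L(w)$.*

*(c) In all cases there are $k>0$ and $\ell\in M(k,w)$ such that $\ell_i=0$ whenever $L_i=0$.*

*Proof.* Let $E_w$ be the set of $x>0$ at which the monotone function $u(\cdot,w)$ is left continuous. Its complement is countable. For $x\in E_w$, Lemma 5 shows that optimal plans satisfy the payoff hypothesis of Lemma 6(b).

(a) For $w\gg0$, the correspondence $M(\cdot,w)$ has nonempty values and closed graph, and is locally bounded. So it has a Borel selection, and we can choose a maximizing sequence of plans with $\ell_n\in M(k_n,w)$. By (6) and Lemma 6, $D(x,w)\ne\emptyset$.

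The same results show that $D(\cdot,w)$ has closed graph over $E_w$ and is bounded by $C(1+x)$, locally uniformly in $w$. It therefore has an $\hat\eta$-integrable Borel selection, and $\mathcal L$ is locally bounded. Convexity holds because $\hat\eta\,dx$ is atomless. Integrating (7) gives (10).

(b) Write $L_n=\int\zeta_n\hat\eta\,dx$, where
$$\zeta_n=\omega_nz_n,\qquad z_n(x)\in D(x,w_n),\qquad\omega_n(x)=\frac{\eta(x,u(x,w_n))}{\hat\eta(x)}\in[1/\hat c,\hat c].$$
By (7), $w_n\cdot\zeta_n\le\hat c(x+C_\epsilon/\nu)+\epsilon|\zeta_n|$. So (F) applies and gives $\zeta$ and $e$.

For almost every $x\in E_w$, there is a subsequence along which $\zeta_n(x)\to\zeta(x)$ and $z_n(x)$ converges. By Lemma 6(b), the limit of $z_n(x)$ lies in $D(x,w)$, and $u(x,w_n)\to u(x,w)\in\mathbb R$ along this subsequence. Thus $\zeta\hat\eta/\eta(\cdot,u(\cdot,w))$ is a measurable selection of $D(\cdot,w)$. So $L-e\in\mathcal L(w)$, and (3) gives $L\in\mathcal L(w)$.

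(c) The construction of $\zeta$ did not use the hypothesis of (b), and $\zeta_i=0$ almost everywhere if $L_i=0$. So for some $x>0$ there are, along a subsequence, optimal plans $\pi_n$ from $x$ whose demands tend to a vector $z$ with $z_i=0$ whenever $L_i=0$. By Lemma 6(a), it suffices to show that the limit $k(t)$ is positive for small $t$.

By (7), $\int_1^2c_n\le B$ for some $B>0$ independent of $n$. So $E=\{t\in[1,2]:c_n\le2B\}$ has Lebesgue measure $|E|\ge\frac12$. Let $U'$ denote the right derivative, and choose $R$ with
$$U'(R)<e^{-2(\rho+\delta)}U'(2B+1).$$
Suppose that $E'=\{t\in[0,1]:c_n>R+1\}$ has positive measure. Postpone consumption by using (4) with
$$\dot s+\delta s=\tfrac12e^{-\delta t}\Big(1_{E'}-\frac{|E'|}{|E|}1_E\Big),\qquad s(0)=0.$$
Then $s\ge0$, and the payoff increases by at least
$$\tfrac12|E'|\big(e^{-2(\rho+\delta)}U'(2B+1)-U'(R)\big)>0.$$
This contradicts optimality. Hence $c_n\le R+1$ almost everywhere on $[0,1]$. Since $g\ge0$, we get $k_n(t)\ge xe^{-\delta t}-(R+1)t$ there. ∎

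### Proof of Theorem 1

Let $B_n=[1/n,n]^d$, with $n$ large enough that $p,\mathbf 1\in B_n$. We use the usual price-player argument. By Lemma 7, Kakutani's theorem applies to
$$(w,L)\mapsto\Big(\operatorname*{argmax}_{w'\in B_n}\,w'\cdot(L-S(w))\Big)\times\mathcal L(w)$$
on the product of $B_n$ with a large cube. It gives $w_n\in B_n$ and $L_n\in\mathcal L(w_n)$ such that
$$(w'-w_n)\cdot(L_n-S(w_n))\le0\qquad\text{for all }w'\in B_n.\tag{11}$$
Take $w'=p$ and use (10) with $\epsilon=\frac12\min_ip_i$:
$$(w_n-p)\cdot S(w_n)\le(w_n-p)\cdot L_n\le C'_\epsilon-\tfrac12\,p\cdot L_n.$$
By (H4), $w_n$ is bounded, and then so is $L_n$. Pass to limits $w$ and $L$. For large $n$ the upper constraints in (11) are slack, so
$$L\le S(w),\qquad w\cdot(S(w)-L)=0.$$
If $w\gg0$ or (T) holds, Lemma 7(b) and (3) give $S(w)\in\mathcal L(w)$. This proves (a).

Under (N), Lemma 7(c) and $L\le S(w)$ force $w\gg0$, so $w$ is an equilibrium. Now take any equilibrium $w$. Almost every firm uses none of the inputs with $S_i(w)=0$. At small ages it has positive capital and uses inputs in $M(k,w)$. So (N) forces $w\gg0$. This proves (b).

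For (c), we have
$$\Phi(\mathbf 1)-\Phi(w_n)\ge S(w_n)\cdot(\mathbf 1-w_n),\qquad g(k,\mathbf 1)-g(k,w_n)\ge-\ell^*(k,w_n)\cdot(\mathbf 1-w_n).$$
Integrate the second inequality against $m_{w_n}$, add the first, and use (11) with $w'=\mathbf 1$. This gives the premise of (A5) at $\lambda=1$. Hence $w\gg0$.

For (d), take $d=1$ and $\eta=\hat\eta$ with compact support. Choose $A\in(\rho/\mu,\nu)$ and $\beta\in(A/\nu,1)$, and set
$$F(k,\ell)=\min\{(A+\delta)k,\ \ell^\beta\}.$$
Then (H2) holds, since $A>\rho$ and $\beta<1$. Every plan has $k\le xe^{At}$. For $w>0$, optimal plans have $\ell\le((A+\delta)k)^{1/\beta}$. As $A/\beta<\nu$, aggregate demand is bounded by some $L_0$ independent of $w>0$. With $S(w)=L_0+w$, no positive price clears the market.

At $w=0$, the path $k=xe^{\rho t/\mu}$ with $c=(A-\rho/\mu)k$ is feasible and has infinite payoff. The value is infinite, so $w=0$ is not an equilibrium either. ∎

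## 4. Uniqueness

Cheaper inputs make a firm richer, and it may respond by holding less capital. We therefore compare incomes along optimal paths. Throughout this section we are in the classical setting.

**Lemma 8.** *Let $\delta=0$. Let $f_1,f_2$ be net output functions as in (A2), with $f_2>f_1$ and $f_2'\ge f_1'$ on $(0,\infty)$. Let $k_1,k_2$ be the optimal paths from the same $x>0$, for the same $U$ and $\rho$. Then $f_2(k_2(t))>f_1(k_1(t))$ for all $t\ge0$.*

*Proof.* Both $f_j$ are strictly increasing. Their common values on $(0,\infty)$ form the possibly empty interval $I=(f_2(0),\sup f_1)$. For $y\in I$, put
$$C_j(y)=c_j(f_j^{-1}(y)),\qquad r_j(y)=f_j'(f_j^{-1}(y)),$$
where $c_j$ is the optimal feedback. Since $f_2^{-1}<f_1^{-1}$, strict concavity gives $r_2>r_1>0$.

*Step 1: $C_2<C_1$ on $I$.* The steady states satisfy $\kappa_1\le\kappa_2$, so the incomes $y_j=f_j(\kappa_j)$ satisfy $y_1<y_2$. The sign of $y-C_j(y)$ is that of $y_j-y$. Hence
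$$\Delta=\log U'(C_2)-\log U'(C_1)$$
is positive on $I\cap[y_1,y_2]$. At a zero of $\Delta$ outside this set, (1) gives
$$\Delta'(y)=\frac{\rho\,(1/r_2-1/r_1)}{y-C_1(y)}.$$
This is negative if $y<y_1$ and positive if $y>y_2$.

Suppose $\Delta\le0$ somewhere below $y_1$. Then $y_1\in I$, and the largest zero below $y_1$ has $\Delta'\ge0$, a contradiction. Suppose $\Delta\le0$ somewhere above $y_2$. Then $y_2\in I$, and the smallest zero above $y_2$ has $\Delta'\le0$, again a contradiction.

*Step 2.* The conclusion holds at $t=0$. Suppose the two incomes are equal at some $t_1>0$. Then $k_2(t_1)<k_1(t_1)$. Let $t_0$ be the last time before $t_1$ at which $k_1=k_2$.

At $t_0$ we have $\dot k_2\le\dot k_1$ and $f_2>f_1$, so firm 2 consumes strictly more. On $(t_0,t_1]$ we have $f_2'(k_2)>f_1'(k_1)$, so $U'(c_2)/U'(c_1)$ decreases, by (1). Thus firm 2 still consumes more at $t_1$. This contradicts Step 1. ∎

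**Lemma 9.** *Let $f(k)=Ak^a-\delta k$ with $0<a<1$, and let $U'(c)=c^{-\gamma}$. For fixed $x$ and $t$, the quantity $Ak(t)^a$ along the optimal path is nondecreasing in $A$.*

*Proof.* First take $A=1$ and $x\ne\kappa$. We claim that the growth rate $\xi=\dot k/k$ satisfies
$$0<\xi(t)/\xi(0)\le1/a.\tag{12}$$

*Case $x<\kappa$.* Here $\xi$ is decreasing. This is classical [9, Chapter 2], and we include a short proof. Put $\lambda=c/f(k)\in(0,1)$, $r=f'(k)$ and $E=(1-\rho/r)/\gamma-1+\lambda$. By (1),
$$\dot\lambda=\lambda rE,\qquad\dot E=\frac{\rho\dot r}{\gamma r^2}+\lambda rE\le\lambda rE.$$
If $E\le0$ at some time, then $E\le0$ afterwards, which contradicts $\lambda\to1$. So $\lambda$ increases, and $\xi=(1-\lambda)f(k)/k$ decreases.

*Case $x>\kappa$.* Put $\theta=k^{a-1}$, $\chi=c/k$ and $\Gamma=\dot c/c=(a\theta-\delta-\rho)/\gamma$. Then
$$\xi=\theta-\delta-\chi<0,\qquad\dot\theta=-(1-a)\theta\xi>0,\qquad\dot\chi=\chi(\Gamma-\xi).$$
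Also $\Gamma<0$, and $|\Gamma|$ decreases. Since $\xi\to0$, $|\xi|$ attains its maximum at some $t_1$. If $t_1=0$, (12) holds. Otherwise $\dot\theta=\dot\chi$ at $t_1$, and there
$$0\le\ddot\xi=\dot\theta^2\Big(\frac1\theta-\frac1\chi\Big)-\frac a\gamma\chi\dot\theta.$$
So $\chi>\theta$ at $t_1$. The identity $\dot\theta=\dot\chi$ then gives
$$\frac{\Gamma(t_1)}{\xi(t_1)}=1-(1-a)\frac\theta\chi\in(a,1).$$
Let $t_0\le t_1$ be the first time with $|\Gamma|\le|\xi|$. Before $t_0$ we have $\dot\chi<0<\dot\theta$, so $|\xi|$ decreases. Hence
$$a|\xi(t_1)|<|\Gamma(t_1)|\le|\Gamma(t_0)|\le|\xi(t_0)|\le|\xi(0)|,$$
which proves (12).

Let $X$ be the optimal flow for $A=1$. For $x\ne\kappa$ we have $\partial_xX=b(X)/b(x)$, that is, $\partial\log X/\partial\log x=\xi(t)/\xi(0)$. By (12) and continuity at $\kappa$, the function $x\mapsto X(t,x)^a/x$ is nonincreasing.

For general $A$, put $s=A^{1/(1-a)}$. Dividing $k$ and $c$ by $s$ reduces the problem to $A=1$, since $U(sc)$ is a positive affine transform of $U(c)$. Thus $k(t)=sX(t,x/s)$, and
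$$Ak(t)^a=x\,\frac{X(t,x/s)^a}{x/s}.$$
This is nondecreasing in $s$. ∎

### Proof of Theorem 2

For $w\gg0$, let $P(w)=\min\{w\cdot\ell:h(\ell)=1\}>0$. Then
$$f(k,w)=\max_{q\ge0}\{G(k,q)-P(w)q\}-\delta k.$$
The maximizer $q(k,P)=h(\ell^*)$ solves $G_q=P$. Moreover $w\cdot\ell^*=P(w)q$, and $w'\cdot\ell^*\ge P(w')q$ for all $w'\gg0$.

The value and the optimal capital paths depend on $w$ only through $P$. Let $Q(P)$ be the integral (2) with $q$ in place of $\ell^*$. With $P=P(w)$ and $P'=P(w')$, the preceding relations give
$$(w-w')\cdot(L(w)-L(w'))\le(P-P')\big(Q(P)-Q(P')\big).\tag{13}$$

We show that $Q$ is nonincreasing. Let $P_2<P_1$. The value is at least as large at $P_2$, and so is the entry rate. It remains to show that the composite inputs $q_j(t)$, along optimal paths from the same $x$, satisfy $q_2(t)\ge q_1(t)$.

In case (i), $q(k,P)$ is nondecreasing in $k$ and decreasing in $P$. This settles the times at which $k_2(t)\ge k_1(t)$. Since $f_j'(k)=G_k(k,q(k,P_j))$ and $G_{kq}\ge0$, Lemma 8 applies. Income equals $\Pi(k,q)=G-qG_q$, and
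$$\Pi_k=G_k-qG_{kq}\ge0,\qquad\Pi_q=-qG_{qq}>0.$$
If $k_2(t)<k_1(t)$, the inequality $\Pi(k_2,q_2)>\Pi(k_1,q_1)$ therefore forces $q_2(t)>q_1(t)$.

In case (ii), $f=Ak^a-\delta k$, where
$$a=\frac\alpha{1-\beta},\qquad A=(1-\beta)\Big(\frac\beta P\Big)^{\beta/(1-\beta)},\qquad q=\frac\beta{1-\beta}\,\frac{Ak^a}P.\tag{14}$$
Lemma 9 gives $q_2(t)>q_1(t)$.

So the right side of (13) is nonpositive. Since $S$ is strictly monotone, $S=L$ has at most one solution $w\gg0$. The last assertion follows from Theorem 1(b). ∎

## 5. Proof of Theorem 3

We construct firms that hold just enough capital to sustain a consumption level $\bar c$. When the input price rises they need more capital, and covering its depreciation raises their input demand.

**Step 1: the limiting demand.** Formula (14) holds with $P=w$ and $q=\ell^*$. Since $\delta>0$, the maximum point of $f(\cdot,w)$ tends to $0$ as $w\to\infty$. Fix $w_0$ for which it lies below the support of $\hat\eta$. Choose $r$, then $k_0$ and $\bar c$, so that
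$$0<r<\min\Big\{\rho,\frac{\delta\beta}{1-\beta}\Big\},\qquad f_k(k_0,w_0)=r,\qquad\bar c=f(k_0,w_0)>0.$$
For $w$ near $w_0$, the equation $f(\bar k,w)=\bar c$ has a smooth solution $\bar k(w)$ near $k_0$. It lies below the support of $\hat\eta$ and satisfies $0<f_k(\bar k,w)<\rho$. In particular $\bar k>\kappa$. Put
$$\bar\ell(w)=\ell^*(\bar k(w),w)=\frac\beta{1-\beta}\,\frac{\bar c+\delta\bar k(w)}w.$$
Since $f_w=-\ell^*$, we have $\bar k'(w_0)=\bar\ell(w_0)/r$. Hence
$$\frac{w_0\,\bar\ell'(w_0)}{\bar\ell(w_0)}=\frac{\delta\beta}{(1-\beta)r}-1>0.$$
Fix $w'<w''$ near $w_0$ with $\bar\ell(w')<\bar\ell(w'')$.

**Step 2: the utility.** For $j\ge2$, define $U_j$ by
$$U_j'(c)=c^{-1/j}+(\bar c/c)^j.$$
It satisfies (A1). As $j\to\infty$, $U_j'\to1$ locally uniformly on $(\bar c,\infty)$, and $U_j'\to\infty$ on $(0,\bar c)$.

Fix $w\in\{w',w''\}$ and $x\in\operatorname{supp}\hat\eta$. Let $c_j(\cdot)$ be the optimal feedback and $k_j(\cdot)$ the optimal path, which is decreasing. We claim that
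$$k_j(t)\to\bar k(w)\qquad\text{for every }t>0.\tag{15}$$

For the upper bound, take $k''>\bar k$ and choose $k'\in(\bar k,k'')$ with $f(k')>\bar c$. Then $c_j(k'')\ge c_j(k')>f(k')>\bar c$, and (1) gives
$$\log\frac{U_j'(c_j(k'))}{U_j'(c_j(k''))}=\int_{k'}^{k''}\frac{\rho-f'(k)}{c_j(k)-f(k)}\,dk.$$
If $c_j(k'')$ were bounded along a subsequence, the left side would tend to $0$ while the right side stayed above a positive constant. So $c_j(k'')\to\infty$. While $k_j\ge k''$, we have $\dot k_j\le\max f-c_j(k'')$. Thus $\limsup_jk_j(t)\le k''$.

For the lower bound, note that $c_j(x)\ge c_j(\bar k)>\bar c$ and $f'\ge-\delta$. By (1),
$$U_j'(c_j(k_j(\tau)))\le U_j'(\bar c)\,e^{(\rho+\delta)T}\qquad(0\le\tau\le T).$$
Since $U_j'(\bar c)\to2$, consumption is at least $\bar c-o(1)$ uniformly on each $[0,T]$. Suppose $k_j(t)\le k'<\bar k$ along a subsequence. The function $f$ is increasing below $\bar k$. So for every $T>t$ and all large $j$ in the subsequence,
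$$\dot k_j\le-\tfrac12\big(\bar c-f(k')\big)<0\qquad\text{on }[t,T].$$
For large $T$ this contradicts $k_j\ge0$. This proves (15).

The paths are bounded by $\max\operatorname{supp}\hat\eta$. By (2) and dominated convergence, aggregate demand at $w$ tends to $\bar\ell(w)/\nu$. So for $U=U_j$ with $j$ large, $L(w')<L(w'')$.

**Step 3: counting equilibria.** By Lemma 7(a) and (b), $L$ is continuous. By (10), $L(w)\to0$ as $w\to\infty$. Since $M(k,0)=\emptyset$ for $k>0$, Lemma 7(c) gives $L(w)\to\infty$ as $w\to0$. If $S(w')>L(w')$ and $S(w'')<L(w'')$, then $L-S$ changes sign in each of $(0,w')$, $(w',w'')$ and $(w'',\infty)$. This gives three equilibria.

Finally, choose $L(w')=y_1<y_2<\cdots$ tending to $L(w'')$. Let $w_i$ be the first point of $[w',w'']$ at which $L=y_i$. The $w_i$ increase strictly to a limit $w_\infty$. Let $S$ interpolate linearly between $(0,0)$ and the successive points $(w_i,y_i)$, and set $S(w)=L(w'')+w-w_\infty$ for $w\ge w_\infty$. This function is nonnegative, continuous and strictly increasing, so it satisfies (A4). Every $w_i$ is an equilibrium. ∎

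We have not settled the endpoint $\mu\nu=\rho$ in Theorem 1(d). Nor have we settled uniqueness for technologies outside Theorem 2, such as the second family in [1], where capital and inputs are substitutes.
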